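\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\mmse}{\operatorname{MMSE}}
\newcommand{\kl}[2]{\operatorname{D}(#1\,\|\,#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{All-or-Nothing in Sparse Tensor PCA via Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signal drawn uniformly from $M$ unit vectors is observed in Gaussian noise. Niles-Weed and Zadik proved that if these vectors are nearly orthogonal in a large-deviation sense, then the minimum mean squared error falls from one to zero at signal-to-noise ratio $2\log M$. They deduced this \emph{all-or-nothing phenomenon} for sparse tensor PCA at every sublinear sparsity level. We give a short proof of their theorem under the same hypothesis. We attach an explicit weight to each candidate signal and apply Jensen's inequality to the weight of a posterior sample. The resulting inequality gives both sides of the transition at once, with an explicit error bound. The proof needs no truncation, second moment computation, or I-MMSE relation.
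\end{abstract}

\section{Introduction}

In many high-dimensional estimation problems, the best achievable error decreases gradually once the signal-to-noise ratio (SNR) passes a threshold. Sparse problems can behave more abruptly: just below the threshold no estimator is correlated with the signal, and just above it the signal can be recovered almost perfectly. This is called the \emph{all-or-nothing phenomenon}. It was identified in sparse linear regression \cite{GZ17,RXZ19}, and later in sparse matrix PCA for a range of sparsity levels \cite{BMR20}.

Niles-Weed and Zadik \cite{NZ20} found a general reason for it in Gaussian models. For a uniform prior on a finite subset of the sphere, the phenomenon occurs whenever the overlap of two independent draws has a light enough upper tail. Their condition covers sparse tensor PCA of every order $d\ge2$ and every sublinear sparsity. The purpose of this paper is to derive their theorem directly from Bayes' rule and the Gaussian moment generating function.

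\subsection{Contribution}

\begin{itemize}
\item We prove one nonasymptotic bound on the minimum mean squared error, valid for every uniform prior on a finite subset of the sphere and on both sides of the threshold (Proposition~\ref{prop:main}). The main theorem of \cite{NZ20} follows in a few lines.
\item We recover the result for sparse tensor PCA, for both priors of \cite{NZ20} and all sublinear sparsity levels. A binomial expansion takes the place of the hypergeometric tail estimates.
\end{itemize}

The whole proof of the main theorem is in Section~\ref{sec:proof}, and the count needed for tensors is in Appendix~\ref{app:count}. The paper \cite{NZ20} also characterizes the phenomenon by a Kullback--Leibler divergence. We do not need that characterization, but for completeness we prove it in Appendix~\ref{app:kl}.

\subsection{Comparison with previous work}

\paragraph{\cite{NZ20} and \cite{CPSB21}}
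The original proof uses the I-MMSE relation and convexity to reduce the problem to a bound on the divergence between the model and pure noise. It then conditions on a typical event, following \cite{BMVVX18,PWB20}, and bounds the conditional second moment by a Gaussian integral with three cases. Finally it removes the conditioning, using an estimate on the squared log-likelihood ratio and a Gaussian maximal inequality. Corinzia, Penna, Szpankowski and Buhmann \cite{CPSB21} follow the same route to obtain rates. None of these steps is needed here. We keep only the final, routine splitting of the overlap into finitely many ranges.

\paragraph{\cite{HL26} and \cite{YZ26}}
Hou and Liu \cite{HL26} prove the phenomenon for hidden sparse graphs with Gaussian edge weights. They locate the recovery threshold by a union bound and Fano's inequality, and then reach the ``nothing'' phase through the I-MMSE relation. Their signals are indicator vectors of graphs rather than general unit vectors. Yu and Zadik \cite[Appendix A]{YZ26} study the finer question of the critical window of sparse tensor PCA, for a restricted range of orders and sparsities. Our argument treats general priors and does not handle the two phases by separate methods.

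\paragraph{\cite{Ber80}, \cite{AC08} and \cite{MNSSZ23}}
Our ingredients are familiar. Separating the noise along the true signal from the noise orthogonal to it is the idea of Berlekamp's tangential bound \cite{Ber80} (see \cite{SS06}), and the conditioning in \cite{NZ20} serves the same purpose. Exchanging the signal with a posterior sample is the Nishimori identity. It is closely related to the planting trick \cite{AC08}, and both are used for all-or-nothing results in \cite{MNSSZ23}. Our Jensen step is the Gibbs (Donsker--Varadhan) inequality, which also underlies Fano's inequality. What we add is the choice of weights \eqref{eq:weights}, for which this one step gives both phases.

\section{Main Results}

\subsection{General framework: the Gaussian additive model}

Let $S_N$ be a set of $M_N\ge 2$ unit vectors in $\RR^N$, and let $\mathrm P_N$ be the uniform distribution on $S_N$. We observe
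\[
\bY=\sqrt\lambda\,\bX+\bZ,
\]
where $\bX\sim\mathrm P_N$ and $\bZ\sim\mathcal N(0,I_N)$ are independent. Write $\mathrm Q_\lambda$ for the law of $\bY$, and set
\[
\mmse_N(\lambda)=\E\|\bX-\E[\bX\mid\bY]\|^2\in[0,1].
\]
The priors $\{\mathrm P_N\}$ exhibit the \emph{all-or-nothing phenomenon} at $\lambda_N$ if $\mmse_N(\beta\lambda_N)$ tends to $1$ for each fixed $\beta\in[0,1)$ and to $0$ for each fixed $\beta>1$.

Throughout, $R_N$ denotes the inner product of two \emph{independent} draws from $\mathrm P_N$, logarithms are natural, and $a_+=\max\{a,0\}$.

\subsection{Main result: near-orthogonality implies all-or-nothing}

\begin{theorem}[{\cite[Theorem 2]{NZ20}}]\label{thm:main}
Suppose that $M_N\to\infty$ and that
\begin{equation}\label{eq:rate}
\limsup_{N\to\infty}\frac{\log\PP[R_N\ge t]}{\log M_N}\le-\frac{2t}{1+t}\qquad\text{for every }t\in[0,1].
\end{equation}
Then $\{\mathrm P_N\}$ exhibits the all-or-nothing phenomenon at $\lambda_N=2\log M_N$.
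\end{theorem}

In the language of \cite{NZ20}, condition \eqref{eq:rate} says that the priors have an overlap rate function $r$ with $r(t)\ge 2t/(1+t)$. The prior enters our proof through a single number,
\[
A_N=\E\big[M_N^{\,U_N}\big],\qquad\text{where}\quad U_N=\frac{2(R_N)_+}{1+(R_N)_+}\in[0,1].
\]
We will see that \eqref{eq:rate} implies $\log A_N=o(\log M_N)$. The substance of the theorem is the following bound, which assumes nothing about the overlaps.

\begin{proposition}\label{prop:main}
For every $N$ and every $\beta\ge0$ with $\beta\ne1$,
\[
\big|\mmse_N(2\beta\log M_N)-\mathbf 1\{\beta<1\}\big|\le\frac{2}{|\beta-1|}\left(\frac{\log A_N}{\log M_N}+\sqrt{\frac{8\beta}{\log M_N}}\right).
\]
\end{proposition}

\subsection{Application: sparse tensor PCA}

Let $d\ge2$, $N=p^d$ and $\bX=\bx^{\otimes d}$. Here $\bx$ is uniform among the vectors with exactly $k\ge1$ nonzero entries in $\{0,1/\sqrt k\}^p$ (the \emph{Bernoulli} prior) or in $\{0,\pm1/\sqrt k\}^p$ (the \emph{Bernoulli--Rademacher} prior).

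\begin{proposition}\label{prop:count}
For either prior, $\bX$ is uniform on its support, and
\[
(p/k)^k\le M_N\le(2ep/k)^k,\qquad A_N\le e^{2k}.
\]
\end{proposition}

\begin{theorem}[{\cite[Theorem 3]{NZ20}}]\label{thm:sparse}
Let $d\ge2$ and $k=o(p)$, fix $\beta\ge0$, and let
\[
\bY=\beta\sqrt{2k\log(p/k)}\;\bx^{\otimes d}+\bZ .
\]
For either prior, as $p\to\infty$, the error $\E\|\bx^{\otimes d}-\E[\bx^{\otimes d}\mid\bY]\|^2$ tends to $1$ if $\beta<1$ and to $0$ if $\beta>1$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:count}, $\log M_N\sim k\log(p/k)\to\infty$ and $\log A_N=o(\log M_N)$. The SNR is therefore $2\beta_N\log M_N$ with $\beta_N\to\beta^2$. Apply Proposition~\ref{prop:main} with $\beta_N$ in place of $\beta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: A weighted first moment}\label{sec:proof}

We drop the subscript $N$ and write $L=\log M$.

The following picture motivates the weights but is not part of the proof. A candidate $s\in S$ with overlap $t\ge0$ competes with $\bX$ when $\ip{s}{\bY}\approx\ip{\bX}{\bY}\approx\sqrt\lambda$. The shortest noise vector that achieves this is $\sqrt\lambda\,v$, where $v=(s-t\bX)/(1+t)$, and it has Gaussian cost $e^{-\lambda\|v\|^2/2}$. Condition \eqref{eq:rate} allows about $e^{L\|v\|^2}$ such candidates. The two factors balance at $\lambda=2L$, whatever the value of $t$.

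\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\lambda=2\beta L$. The posterior probability of $s\in S$ is
\[
\pi(s\mid\bY)=\frac{\exp\big(\sqrt\lambda\ip{s}{\bY}-\lambda/2\big)}{M\cdot(\mathrm{dQ}_\lambda/\mathrm{dQ}_0)(\bY)} .
\]
Since $\E\ip{\bX}{\bY}=\sqrt\lambda$, the conditional entropy $H=-\E\log\pi(\bX\mid\bY)\ge0$ satisfies
\begin{equation}\label{eq:entropy}
H=L-\lambda/2+\kl{\mathrm Q_\lambda}{\mathrm Q_0}\ge(1-\beta)L .
\end{equation}
Given $(\bX,\bZ)$, draw $\bX'$ from $\pi(\cdot\mid\bY)$, and put $\rho=\ip{\bX}{\bX'}$. Then $(\bX',\bY)$ has the same law as $(\bX,\bY)$, and
\[
\mmse(\lambda)=1-\E\|\E[\bX\mid\bY]\|^2=\E[1-\rho].
\]

\emph{The weights.} For $s\in S$, set $t_s=\ip{\bX}{s}_+$ and
\begin{equation}\label{eq:weights}
v_s=\frac{s-t_s\bX}{1+t_s},\qquad W(s)=\exp\Big(\sqrt\lambda\ip{v_s}{\bZ}-(\lambda/2+L)\|v_s\|^2\Big).
\end{equation}
Because $t_s\ip{\bX}{s}=t_s^2$, we have
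\[
\|v_s\|^2=\frac{1-t_s}{1+t_s}=1-\frac{2t_s}{1+t_s}.
\]
The vector $v_s$ is independent of $\bZ$, so $\E[W(s)\mid\bX]=M^{-\|v_s\|^2}$. Summing over $s$ gives $\E\sum_sW(s)=A$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
H+\E\log W(\bX')=\E\log\frac{W(\bX')}{\pi(\bX'\mid\bY)}\le\log\E\frac{W(\bX')}{\pi(\bX'\mid\bY)}=\log\E\sum_{s\in S}W(s)=\log A .
\end{equation}

\emph{The weight of the posterior sample.} The variable $\xi=\ip{\bX}{\bY}-\sqrt\lambda=\ip{\bX}{\bZ}$ is standard Gaussian. Hence so is $\xi'=\ip{\bX'}{\bY}-\sqrt\lambda$. Put
\[
g=\|v_{\bX'}\|^2=\frac{1-\rho_+}{1+\rho_+},\qquad\text{and note that}\quad g\le1-\rho\le2g .
\]
Since $\ip{\bX'}{\bZ}=\sqrt\lambda(1-\rho)+\xi'$ and $\rho\le\rho_+$,
\[
\ip{v_{\bX'}}{\bZ}=\frac{\sqrt\lambda(1-\rho)+\xi'-\rho_+\xi}{1+\rho_+}\ge\sqrt\lambda\,g-|\xi|-|\xi'| .
\]
Thus $\E\log W(\bX')\ge(\lambda/2-L)\E g-2\sqrt\lambda$, and \eqref{eq:jensen} becomes
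\begin{equation}\label{eq:key}
\boxed{\;H+(\beta-1)L\,\E g\le\log A+2\sqrt\lambda\;}
\end{equation}

\emph{The two phases.} Call the right side $\Delta$. If $\beta>1$, then \eqref{eq:key} and $H\ge0$ give
\[
\mmse(\lambda)\le2\,\E g\le\frac{2\Delta}{(\beta-1)L}.
\]
If $\beta<1$, then \eqref{eq:key} and $H\ge(1-\beta)L$ give
\[
1-\mmse(\lambda)\le1-\E g\le\frac{\Delta}{(1-\beta)L}.
\]
Since $\Delta/L=(\log A)/L+\sqrt{8\beta/L}$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:main}, it is enough to show that $\log A=o(L)$. For fixed $u\in(0,1]$, the event $\{U\ge u\}$ equals $\{R\ge t\}$, where $2t/(1+t)=u$. So \eqref{eq:rate} gives $\PP[U\ge u]\le M^{-u+o(1)}$, and this is trivially true for $u=0$. For each fixed integer $n\ge1$, it follows that
\[
1\le A\le\sum_{j=0}^{n-1}M^{(j+1)/n}\,\PP[U\ge j/n]\le n\,M^{1/n+o(1)} .
\]
Hence $\limsup(\log A)/L\le1/n$, and $n$ is arbitrary.
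\end{proof}

\section{Conclusion}

Both halves of the all-or-nothing phenomenon come from inequality \eqref{eq:key}. The ``all'' phase uses only that entropy is nonnegative, and the ``nothing'' phase only that the Kullback--Leibler divergence is nonnegative. At $\beta=1$, \eqref{eq:entropy} and \eqref{eq:key} also give
\[
\kl{\mathrm Q_{2L}}{\mathrm Q_0}\le\log A+\sqrt{8L},
\]
a quantitative form of the estimate for which \cite{NZ20} uses the conditional second moment method.

Inequality \eqref{eq:jensen} does not depend on the noise being Gaussian; only the choice of weights does. It would be interesting to find weights that give equally short proofs for sparse regression and for discrete channels.

\appendix

\section{Proof of Proposition \ref{prop:count}}\label{app:count}

The map $\bx\mapsto\bx^{\otimes d}$ is two-to-one for the Bernoulli--Rademacher prior with $d$ even, and one-to-one in the other cases. So $\bX$ is uniform, and
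\[
(p/k)^k\le\binom pk\le M\le2^k\binom pk\le z^k,\qquad\text{where } z=2ep/k .
\]
Let $K,K'$ be the supports of two independent draws of $\bx$, and let $J=|K\cap K'|$. Then $R_+\le(J/k)^d\le(J/k)^2$. Since $2t/(1+t)\le\sqrt t$ for $t\ge0$, we get $U\le J/k$, and so $M^U\le z^J$. A fixed set $T$ is contained in $K'$ with probability at most $(k/p)^{|T|}$. Therefore
\[
A\le\E(1+z)^J=\E\sum_{T\subseteq K}z^{|T|}\,\mathbf 1\{T\subseteq K'\}\le(1+zk/p)^k=(1+2e)^k\le e^{2k}.
\]
This proves the proposition. \qed

\section{The Kullback--Leibler characterization}\label{app:kl}

Nothing above depends on this appendix. The proof is a condensed form of the one in \cite{NZ20}.

\begin{theorem}[{\cite[Theorem 1]{NZ20}}]
Suppose that $L=\log M_N\to\infty$ and
\[
\lim_{t\uparrow1}\,\limsup_{N\to\infty}\,L^{-1}\log\PP[R_N\ge t]\le-1 .
\]
Then the all-or-nothing phenomenon holds at some $\lambda_N$ if and only if $\kl{\mathrm Q_{2L}}{\mathrm Q_0}=o(L)$. In that case it holds at $2L$.
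\end{theorem}

\begin{proof}
Write $m(\lambda)$, $H(\lambda)$ and $D(\lambda)$ for the MMSE, the conditional entropy and $\kl{\mathrm Q_\lambda}{\mathrm Q_0}$. The function $m$ is nonincreasing, because a lower SNR can be simulated by adding noise. The I-MMSE relation \cite{GSV05} states that the mutual information $L-H(\lambda)$ equals $\frac12\int_0^\lambda m$. By the identity in \eqref{eq:entropy}, $D(\lambda)=\frac12\int_0^\lambda(1-m)$ and $D(2L)=H(2L)$. Consequently
\begin{align*}
(1-\beta)L\,\big(1-m(2\beta L)\big)&\le D(2L)&&\text{for }\beta<1,\\
(\beta-1)L\,m(2\beta L)&\le H(2L)-H(2\beta L)\le D(2L)&&\text{for }\beta>1 .
\end{align*}
So $D(2L)=o(L)$ implies the phenomenon at $2L$.

Conversely, suppose that the phenomenon holds at $\lambda_N$. Fix $t<1$, and apply the Jensen step \eqref{eq:jensen} at SNR $2\lambda_N$ with the weights $W(s)=1$ if $\ip{\bX}{s}\ge t$ and $W(s)=1/M$ otherwise. This gives Fano's inequality
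\[
H(2\lambda_N)\le L\,\PP[\rho<t]+\log\big(1+M\,\PP[R\ge t]\big).
\]
Here $\PP[\rho<t]\le m(2\lambda_N)/(1-t)\to0$. Letting $N\to\infty$ and then $t\uparrow1$ shows that $H(2\lambda_N)=o(L)$. By bounded convergence,
\[
L-H(2\lambda_N)=\frac{\lambda_N}2\int_0^2m(\beta\lambda_N)\,\mathrm d\beta=(1+o(1))\frac{\lambda_N}2 ,
\]
so $\lambda_N\sim2L$. Bounded convergence now gives
\[
D(2L)=\frac{\lambda_N}2\int_0^{2L/\lambda_N}\big(1-m(\beta\lambda_N)\big)\,\mathrm d\beta=o(L).\qedhere
\]
\end{proof}

\end{document}
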